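# The gain of entrainment in nonlinear transport networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Ribosomes on a transcript, metabolites in a pathway and vehicles on a road all move between compartments at rates that may be constant or periodic. The gain of entrainment is the extra average throughput produced by periodic rates, relative to constant rates with the same means. Massas and Margaliot recently proved that this gain is never positive in the classical ribosome flow model. They asked which nonlinear transport systems share this property.

We answer their question for all monotone transport networks that cannot pump material back into a compartment at a higher level. This class contains every chain, every acyclic irreversible network and every thermodynamically consistent network. We prove that the best periodic throughput equals the concave envelope of the steady-state throughput, so gain is absent exactly when the steady-state throughput is concave in the rates. We deduce a necessary and sufficient condition for chains with nonlinear hindrance, valid at every length and amplitude. We also show that no enzyme rhythm beats the best steady state in a thermodynamically consistent network of one-substrate, one-product reactions. For ribosome flow on an arbitrary directed graph, gain is absent exactly for disjoint chains, and periodic rates exceed the envelope by at most a sharp factor of 4. The main proof builds a storage function from shortest paths between pairs consisting of a compartment and a level.

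## 1. Introduction

Transfer rates in living and engineered systems often oscillate. Translation rates follow the cell cycle, enzyme levels follow circadian clocks, and traffic lights switch on a schedule. Such oscillations look as if they should be productive, since a rate can be made large just when its upstream compartment is full and its downstream compartment is empty. The *gain of entrainment* of a periodic control is its average throughput minus the throughput of the constant control with the same mean rates. Its sign is hard to determine, because the periodic orbit is rarely known explicitly.

The standard test case is the ribosome flow model (RFM) of Reuveni et al. (2011), a chain in which the flux from site $i$ to site $i+1$ is $u_ix_i(1-x_{i+1})$. Margaliot et al. (2014) proved that the RFM entrains to periodic rates. Sadeghi et al. (2019) and Bayen et al. (2020) compared periodic and constant controls in scalar systems. Ofir et al. (2023) excluded gain in the RFM for several families of controls, and Katz et al. (2024) showed that the gain vanishes to first order in a class of bilinear systems. Massas and Margaliot (2026) then proved that the RFM never has positive gain, using a dissipation identity for a quadratic energy. They closed by asking which nonlinear transport systems have this property, and what structure separates them from the systems in which periodic forcing helps.

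The furthest progress we know of is due to Zhou (2026), who replaced $1-x_{i+1}$ by a decreasing function $h(x_{i+1})$. Zhou proved that convexity of $h^{-1/2}$ excludes gain at every length. For a single site, gain is absent exactly when $x/h(x)$ is convex. For longer chains Zhou analyzed small oscillations through a Jacobi matrix and a Riccati recursion, and exhibited a gain that appears only when the chain is long enough. These results leave a gap between the sufficient and the necessary conditions as soon as there are two sites. They also do not address reversible kinetics, branching or cycles.

The same question arises in metabolism. Müller et al. (2014) and Wortel et al. (2014) proved that the *steady state* with the largest flux per unit of enzyme uses an elementary flux mode. Liebermeister (2016) asked whether enzyme rhythms in a constant environment can increase the average flux. He developed a small-amplitude theory, covering general networks and objectives, in which rhythms are sometimes beneficial. A small-amplitude test cannot certify that a steady state beats every rhythm.

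### 1.1. Our contributions

We identify two sources of gain. The first is non-concavity of the steady-state throughput, which can be exploited by switching slowly between steady states. The second is a *pump*, a loop that returns material to a compartment at a higher level than the one at which it left. Theorem 1 shows that without pumps the first source is the only one, and gives the optimal periodic throughput exactly. It holds for arbitrary monotone rate laws, and its upper bound also covers aperiodic, random and feedback controls.

Theorem 2 closes the gap left by Zhou (2026) with a necessary and sufficient condition for each chain length, and another for all lengths at once. Theorem 3 classifies the directed graphs on which RFM kinetics has no gain, and determines the largest possible effect of pumps. Theorem 4 shows that on a long ring, periodic rates recover the maximal current at every density.

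Several of our tools are classical. Slow switching comes from periodic process control (cf. Bailey 1974). Storage functions are due to Willems (1972), and Angeli et al. (2012) use them to certify steady operation. Massas and Margaliot (2026) and Zhou (2026) use a quadratic storage function centered at an equilibrium. Ours is built from shortest-path distances, which is what makes the bound exact. The Riccati recursion in Theorem 2 is of the type that Zhou (2026) used for small oscillations, and the new point is that it decides the problem at all amplitudes and periods.

### 1.2. Outline of paper

Section 2 defines the model and states the results. Section 3 proves Theorem 1 and its corollaries, Section 4 proves Theorem 2, and Section 5 proves Theorems 3 and 4. Section 6 lists open problems. Three supporting lemmas are proved in the technical appendix, Section 7.

## 2. Model description, problem statement and assumptions

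A *network* is a finite directed graph with internal nodes $1,\dots,n$, a source $s$, a sink $d$, and edge set $E$. It has no self-loops, no edge into $s$, no edge out of $d$, and no edge from $s$ to $d$. Internal node $i$ has a level $x_i\in[0,C_i]$, and we put $C=\sum_iC_i$. The levels of $s$ and $d$ are fixed. Each edge $e=(i,j)$ has a rate law $\varphi_e(x_i,x_j)$, which may take both signs. We assume the following throughout.

- **(A1)** Each $\varphi_e$ is Lipschitz, nondecreasing in $x_i$ and nonincreasing in $x_j$.
- **(A2)** Nothing leaves an empty internal node or enters a full one. That is, $\varphi_e\le0$ if $x_i=0$ or $x_j=C_j$, and $\varphi_e\ge0$ if $x_i=C_i$ or $x_j=0$. These conditions apply only to internal endpoints.

A *control* is a locally integrable function $u:[0,\infty)\to\mathbb R_+^E$. The flux on $e=(i,j)$ is $v_e=u_e(t)\varphi_e(x_i,x_j)$, and the levels evolve by

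$$\dot x_i=\sum_{e\text{ into }i}v_e-\sum_{e\text{ out of }i}v_e .$$

By (A1) and (A2), solutions are unique and remain in $\prod_i[0,C_i]$. Szederkényi and Vághy (2022) study the stability of closely related models. Let

$$N(T)=\int_0^T\sum_{e\text{ into }d}v_e\,dt$$

be the amount delivered by time $T$, and let $K=\max_e\sup|\varphi_e|$. A *chain* is a network of the form $s\to1\to\dots\to n\to d$.

**Example 1 (RFM networks).** Take $C_i=1$, $x_s=1$, $x_d=0$ and $\varphi_e=x_i(1-x_j)$.

**Example 2 (enzyme networks).** Let $u_e$ be an enzyme level and let

$$\varphi_e=k_e\,\frac{x_i/\kappa_i-x_j/\kappa_j}{1+x_i/M_e+x_j/M_e'}$$

be the reversible Michaelis–Menten law. All constants are positive, and $x_s/\kappa_s>x_d/\kappa_d\ge0$. The existence of the constants $\kappa_i$ expresses thermodynamic consistency. Assumptions (A1) and (A2) hold with $C_i=\kappa_ix_s/\kappa_s$.

The next lemma is a form of the usual $\ell^1$ contraction of monotone conservative systems (cf. Crandall and Tartar 1980, Margaliot et al. 2014).

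**Lemma 1.** *For any two controls $u,u'$ and any two initial states, the delivered amounts satisfy*
$$|N(T)-N'(T)|\le C+2K\int_0^T\|u-u'\|_1\,dt .$$

By Brouwer's theorem, each constant control $\lambda$ has a steady state, and each periodic control has a periodic solution. Lemma 1 then has three consequences.

- All steady states of $\lambda$ have the same throughput $R(\lambda)$, and $|N(T)-R(\lambda)T|\le C$ from every initial state.
- The function $R$ is Lipschitz. It is also positively homogeneous, since scaling $\lambda$ preserves steady states.
- For periodic $u$, the limit $J(u)=\lim_{T\to\infty}N(T)/T$ exists and does not depend on the initial state.

Our problem is to determine

$$\Phi(\lambda)=\sup\{J(u):\ u\text{ is periodic with mean }\lambda\}.$$

The largest gain of entrainment at $\lambda$ is $\Phi(\lambda)-R(\lambda)\ge0$. We say that a network has **no gain** if $\Phi=R$ on $\mathbb R_+^E$.

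The function $\Phi$ is Lipschitz. Indeed, a control with mean $\lambda$ can be changed into one with mean $\lambda'$ by rescaling each coordinate, or by adding a constant where $\lambda_e=0$, and Lemma 1 bounds the effect. Moreover, for $\lambda>0$, mollifying $(1-\varepsilon)u+\varepsilon\lambda$ preserves the mean. Hence the property of having no gain is unchanged if one allows only positive continuous controls, as is common in the literature.

### 2.1. Slowly switched controls

Define

$$\widehat R(\lambda)=\sup\Big\{\sum_{k=1}^mR(\lambda^k):\ m\ge1,\ \lambda^k\in\mathbb R_+^E,\ \sum_{k=1}^m\lambda^k=\lambda\Big\}.$$

Since $R$ is homogeneous, $\widehat R$ is its least concave majorant. It is finite, homogeneous and superadditive. It is also Lipschitz, by rescaling coordinates as above. A single active edge carries no steady flux, so $R(\mathbf 1_e)=0$. Therefore $\widehat R$ is nonnegative and nondecreasing.

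Given a decomposition $\lambda=\sum_k\lambda^k$, apply $m\lambda^1,\dots,m\lambda^m$ in turn, each for time $T$, and repeat. This control has mean $\lambda$ and throughput at least $\sum_kR(\lambda^k)-C/T$. Letting $T\to\infty$ shows that in every network

$$\Phi\ge\widehat R\ge R. \tag{1}$$

### 2.2. Additional definitions

A *step* from $(i,x)$ to $(j,y)$, where $x$ and $y$ are levels, uses either an edge $e=(i,j)$ with $\varphi_e(x,y)>0$ or an edge $e=(j,i)$ with $\varphi_e(y,x)<0$. Its *speed* is the absolute value of this rate law. Assumption (A1) gives the following property.

**(M)** Raising the initial level of a step, or lowering its final level, yields a step of at least the same speed.

A *walk* is a sequence of steps, each beginning at the pair where the previous one ends, in which all intermediate nodes are internal. A network is **pump-free** if no walk leads from $(i,x)$ to $(i,y)$ with $i$ internal and $y>x$.

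**Lemma 2.** *Each of the following conditions implies that the network is pump-free.*

1. *All $\varphi_e$ are nonnegative and the graph is acyclic.*
2. *There are strictly increasing functions $\mu_i$ such that $\varphi_e(x,y)(\mu_i(x)-\mu_j(y))\ge0$ for every edge $e=(i,j)$ between internal nodes.*
3. *The edges between internal nodes form a forest when viewed as an undirected multigraph.*

In particular, every chain is pump-free. So is Example 2 on any graph, with $\mu_i(x)=x/\kappa_i$.

A *route* is a walk from $s$ to $d$ that visits no node twice. For a route $r$, let $\lambda^r_e$ be the reciprocal of the speed on each edge of $r$, and zero on all other edges. The levels along $r$ form a steady state for $\lambda^r$ with unit flux along $r$. Thus

$$R(\lambda^r)=1. \tag{2}$$

### 2.3. Main results

**Theorem 1.** *In a pump-free network, every control and every initial state satisfy*
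$$N(T)\le\widehat R\Big(\int_0^Tu\,dt\Big)+C\qquad\text{for all }T\ge0 .$$
*Moreover, $\Phi=\widehat R$.*

The inequality holds along each trajectory, so it also applies to random rates and to rates generated by feedback.

**Corollary 1.** *A pump-free network has no gain if and only if $R$ is concave.*

**Corollary 2.** *Consider a pump-free network that has a route, and let $p>0$ be a vector of prices for the edges. Then $D=\min_rp\cdot\lambda^r$ is attained, and every control satisfies*
$$N(T)\le D^{-1}\int_0^Tp\cdot u\,dt+C .$$
*Constant rates on a minimizing route deliver exactly $D^{-1}$ per unit of cost in steady state.*

In Example 2, this says that the best steady elementary flux mode is optimal among all time-dependent enzyme programs.

**Corollary 3.** *Consider a chain that has a route. Suppose each interval $(0,C_i)$ has a continuous, strictly monotone coordinate $\xi_i$ such that every function $1/\max(\varphi_e,0)$, with values in $(0,\infty]$, is jointly convex in these coordinates. Then the chain has no gain.*

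With $\xi_i=x_i$, this recovers the inequality of Massas and Margaliot (2026); Poker et al. (2014) proved the concavity of $R$ in that case. With $\xi_i=\log x_i$, it covers every chain in Example 2. The required convexity is due to Liebermeister and Noor (2015). It holds because

$$\frac1{\varphi_e}=\frac{\kappa_i}{k_ex_i}\cdot\Big(1+\frac{x_i}{M_e}+\frac{x_j}{M_e'}\Big)\cdot\Big(1-\frac{\kappa_ix_j}{\kappa_jx_i}\Big)^{-1}$$

is a product of functions that are log-convex in $(\log x_i,\log x_j)$ on the region $\varphi_e>0$.

Next consider chains with $C_i=1$, $x_s=1$, $x_d=0$ and $\varphi_e=f(x_i)h(x_j)$. Assume that $f$ and $h$ are Lipschitz on $[0,1]$ and $C^2$ on $(0,1)$, that $f'>0>h'$ on $(0,1)$, and that $f(0)=h(1)=0$. Put

$$\sigma=-\frac{h'f}{hf'}>0,\qquad \tau=\frac{\sigma'f}{\sigma f'},\qquad H(\theta)=\inf_{0<x<1}\big(\tau(x)+\theta\sigma(x)\big).$$

Let $\theta_0=1$ and $c_k=H(\theta_{k-1})$. As long as $c_k>-1$, let $\theta_k=c_k/(1+c_k)$.

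**Theorem 2.**

*(a) The chain with $n$ sites has no gain if and only if $c_1,\dots,c_{n-1}>-1$ and $c_n\ge-1$.*

*(b) The chains of all lengths have no gain if and only if, for some real $\theta<1$,*
$$\tau(x)+\theta\sigma(x)\ge\frac{\theta}{1-\theta}\qquad\text{for all }x\in(0,1). \tag{3}$$

With $q=\theta/(1-\theta)$, condition (3) says that $h^{-\theta}/\theta$ is a convex function of $f^q/q$. At $\theta=0$ it says that $-\log h$ is a convex function of $\log f$. For $f(x)=x$, Zhou's sufficient condition is the case $\theta=1/2$, and Zhou's one-site criterion is (a) with $n=1$.

Other values of $\theta$ give new cases. For $f(x)=x$ and $h(x)=(1-x)/(1+kx)$, condition (3) holds with $\theta=0$ for every $k\ge0$. Yet $h^{-1/2}$ is not convex when $k>3$, since $3h'(0)^2-2h(0)h''(0)=(1+k)(3-k)$.

Our last two results allow pumps.

**Theorem 3.** *Consider an RFM network without parallel edges, in which every internal node is reachable from $s$ and can reach $d$. Pairs of opposite edges are allowed.*

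*(a) The network has no gain if and only if it is a union of chains that share only $s$ and $d$.*

*(b) We have $\widehat R\le\Phi\le4\widehat R$. No constant smaller than $4$ works for all such networks.*

The RFM on a ring (Raveh et al. 2015) has no source or sink. Its equations are $\dot x_i=v_{i-1}-v_i$ with $v_i=u_ix_i(1-x_{i+1})$ and $i\in\mathbb Z/n\mathbb Z$. The density $\rho=n^{-1}\sum_ix_i$ is conserved, and constant unit rates give the current $\rho(1-\rho)$.

**Theorem 4.** *Fix $\rho\in(0,1)$. Consider periodic controls on the ring with every mean rate equal to $1$, together with their periodic solutions of density $\rho$. The supremum of the average current is at most $1/4$, and it is at least $1/4-O(1/n)$ as $n\to\infty$.*

## 3. Proof of Theorem 1

### 3.1. Upper bound for the throughput

We begin with the idea. Along a periodic orbit, each node crosses each level as often upward as downward. One may therefore pretend that material leaves a node at the level at which it entered. Material then travels along walks, and moving one unit through a step of speed $\nu$ consumes an integrated rate of $1/\nu$. This suggests a shortest-path problem.

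Fix $w\in\mathbb R_+^E$. Assign the *cost* $w_e/\nu$ to a step of speed $\nu$ on edge $e$, and add costs along walks. A route $r$ then has cost $w\cdot\lambda^r$.

#### 3.1.1. Erasing loops

**Lemma 3.** *In a pump-free network, for every walk from $s$ to $d$ there is a route whose cost is no larger.*

*Proof.* Suppose the walk visits $(i,x)$ and later $(i,y)$. Then $i$ is internal, so $y\le x$. Delete the steps between the two visits, and start the next step from $(i,x)$. By (M) this is still a step, and its cost has not increased. The new walk has fewer steps, so repeating the operation ends in a route. ∎

#### 3.1.2. From distances to a storage function

**Proposition 1.** *Suppose the network is pump-free and $w\cdot\lambda^r\ge1$ for every route $r$. Then every trajectory satisfies*
$$N(T)\le\int_0^Tw\cdot u\,dt+C .$$

*Proof.* For internal $i$, define

$$S_i(y)=\min\big\{1,\ \inf\{\text{cost of a walk from }s\text{ to }(i,y)\}\big\},$$

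where $\inf\emptyset=\infty$. Put $S_s=0$ and $S_d=1$. Applying (M) to the last step of a walk shows that $S_i$ is nondecreasing, and hence Borel.

We claim that every step from $(i,x)$ to $(j,y)$, with speed $\nu$ on edge $e$, satisfies

$$S_j(y)-S_i(x)\le w_e/\nu .$$

This is immediate if $S_i(x)=1$ or $j=s$, because all values lie in $[0,1]$. Otherwise, either $i=s$, or $i$ is internal and $S_i(x)$ equals the infimum in its definition. Append the step to a walk from $s$ to $(i,x)$ of cost at most $S_i(x)+\varepsilon$, using the empty walk if $i=s$. The resulting walk has cost at least $S_j(y)$. This holds by definition if $j$ is internal, and by Lemma 3 if $j=d$. Letting $\varepsilon\to0$ proves the claim.

Now let $e=(i,j)$ be any edge. Apply the claim to the forward step if $\varphi_e>0$, and to the backward step if $\varphi_e<0$. We obtain, at all levels,

$$\varphi_e(x_i,x_j)\big(S_j(x_j)-S_i(x_i)\big)\le w_e. \tag{4}$$

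Multiplying (4) by $u_e$ and summing over the edges gives

$$\dot N+\sum_{i=1}^nS_i(x_i)\dot x_i\le w\cdot u\qquad\text{a.e.}$$

Let $V(x)=\sum_i\int_0^{x_i}S_i(y)\,dy$, so that $0\le V\le C$. Each $x_i(\cdot)$ is absolutely continuous and each $S_i$ is bounded and Borel. The change of variables formula therefore shows that the sum above integrates to $V(x(T))-V(x(0))\ge-C$. ∎

### 3.2. Proof of Theorem 1 and its corollaries

*Proof of Theorem 1.* Let $U=\int_0^Tu\,dt$, and let $\varepsilon>0$. The concave function $\widehat R$ has a supergradient $w$ at the interior point $U+\varepsilon\mathbf 1$. By homogeneity,

$$w\cdot(U+\varepsilon\mathbf 1)=\widehat R(U+\varepsilon\mathbf 1),\qquad w\cdot\lambda\ge\widehat R(\lambda)\quad\text{for all }\lambda\ge0 .$$

Hence $w_e\ge\widehat R(\mathbf 1_e)\ge0$, and (2) gives $w\cdot\lambda^r\ge1$ for every route. By Proposition 1,

$$N(T)\le w\cdot U+C\le\widehat R(U+\varepsilon\mathbf 1)+C .$$

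Letting $\varepsilon\to0$ proves the inequality. Applying it over many periods gives $\Phi\le\widehat R$, and (1) gives equality. ∎

*Proof of Corollary 1.* We have $\Phi=\widehat R$, and $\widehat R=R$ exactly when $R$ is concave. ∎

*Proof of Corollary 2.* There are finitely many simple undirected paths from $s$ to $d$. Along each of them, the cost with prices $p$ is a lower semicontinuous function of the levels, where a missing step costs $\infty$. The levels range over a compact set, so the minimum $D>0$ is attained. Apply Proposition 1 with $w=p/D$, and use (2) for the last assertion. ∎

For chains, let edge $i\in\{0,\dots,n\}$ join node $i$ to node $i+1$, where $0=s$ and $n+1=d$.

**Lemma 4.** *In a chain, if $\lambda>0$ and some levels $x$ satisfy $\lambda_i\varphi_i(x_i,x_{i+1})\ge\alpha$ for all $i$, then $R(\lambda)\ge\alpha$.*

*Proof.* Let $z$ be a steady state, and suppose $R(\lambda)<\alpha$. Then $\varphi_i(z_i,z_{i+1})<\varphi_i(x_i,x_{i+1})$ for every $i$. By (A1), $z_i\ge x_i$ implies $z_{i+1}>x_{i+1}$. Starting from $z_0=x_0$, we reach $z_{n+1}>x_{n+1}$. This is impossible, because the level of $d$ is fixed. ∎

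*Proof of Corollary 3.* Since a route exists, Lemma 4 gives $R>0$ on the open orthant. Let $\lambda,\lambda'>0$ have steady states $x,x'$ and throughputs $\alpha,\alpha'$. These steady states are interior by (A2).

Let $x''$ have as its coordinates the average of those of $x$ and $x'$, with weights $\alpha/(\alpha+\alpha')$ and $\alpha'/(\alpha+\alpha')$. Jensen's inequality gives

$$\frac{\alpha+\alpha'}{\max(\varphi_e(x''),0)}\le\frac{\alpha}{\varphi_e(x)}+\frac{\alpha'}{\varphi_e(x')}=\lambda_e+\lambda'_e .$$

By Lemma 4, $R(\lambda+\lambda')\ge\alpha+\alpha'$. Homogeneity and continuity now show that $R$ is concave, and Corollary 1 applies. ∎

## 4. Proof of Theorem 2

By Corollary 1 and continuity, the chain has no gain exactly when $R$ is concave on the open orthant. The following lemma, proved in Section 7, expresses this through the steady-state levels. Write $\sigma_k=\sigma(x_k)$ and $\tau_k=\tau(x_k)$.

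**Lemma 5.** *The function $R$ is concave on the open orthant if and only if, for every $x\in(0,1)^n$, the quadratic form*
$$Q_x(\delta)=\sum_{k=1}^nm_k(1+\sigma_k+\tau_k)\delta_k^2-2\sum_{k=2}^nm_k\delta_{k-1}\delta_k,\qquad m_k=\sigma_1\cdots\sigma_k,$$
*is positive semidefinite.*

*Proof of (a).* Gaussian elimination of $Q_x$ produces the pivots $m_k(1+\gamma_k)$, where

$$\gamma_1=\tau_1+\sigma_1,\qquad\gamma_k=\tau_k+\sigma_k\frac{\gamma_{k-1}}{1+\gamma_{k-1}} .$$

The entries adjacent to the diagonal are nonzero. Hence $Q_x$ is positive semidefinite if and only if

$$\gamma_1,\dots,\gamma_{n-1}>-1\quad\text{and}\quad\gamma_n\ge-1. \tag{5}$$

The number $\gamma_k$ depends only on $x_1,\dots,x_k$, which can be chosen independently. The map $\gamma\mapsto\gamma/(1+\gamma)$ is continuous and increasing on $(-1,\infty)$, and $\sigma>0$. Induction therefore gives $\inf_x\gamma_k=c_k$ whenever $c_1,\dots,c_{k-1}>-1$. This proves that the condition in (a) is sufficient.

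Conversely, suppose (5) holds for every $x$. If $c_k>-1$ for all $k\le n$, we are done. Otherwise, let $k\le n$ be the first index with $c_k\le-1$. Then (5) forces $c_k=-1$. If $k<n$, we can let $\gamma_k$ decrease to $-1$ while holding $x_{k+1}$ fixed. This sends $\gamma_{k+1}$ to $-\infty$, contradicting (5). Hence $k=n$, as required. ∎

*Proof of (b).* Suppose (3) holds. The function $H$ is nondecreasing, and $\theta_0>\theta$. If $\theta_{k-1}\ge\theta$, then

$$c_k\ge H(\theta)\ge\frac{\theta}{1-\theta}>-1,$$

and so $\theta_k\ge\theta$. By induction every $c_k$ exceeds $-1$, and (a) applies to every $n$.

Conversely, if no chain has gain, then (a) gives $c_k>-1$ for all $k$. Since $\theta_1<1=\theta_0$ and the recursion is monotone, the sequence $(\theta_k)$ is nonincreasing. It is bounded below, because

$$-1<c_{k+1}\le\tau(1/2)+\theta_k\sigma(1/2).$$

Let $\theta<1$ be its limit. For each $x$ we have

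$$\tau(x)+\theta_k\sigma(x)\ge c_{k+1}=\frac{\theta_{k+1}}{1-\theta_{k+1}} .$$

Letting $k\to\infty$ gives (3). ∎

## 5. Proofs of Theorems 3 and 4

We build periodic controls from simple operations. To *move* a mass $b$ along a directed path of distinct nodes, prescribe the same constant flux $v$ on all its edges for time $b/v$. This is done by setting $u_e=v/\varphi_e$ on the path and $u_e=0$ elsewhere. Only the levels of the two endpoints change.

A move is admissible provided the internal levels involved stay in $(0,1)$. The integrated rate on edge $e$ is at most $b/\min\varphi_e$, with the minimum taken during the move. It does not depend on $v$, so a sequence of moves that restores the state defines a periodic control with any desired period.

### 5.1. Proof of Theorem 3(a)

A union of chains sharing only $s$ and $d$ has no gain, because the chains evolve independently and Corollary 3 applies to each.

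In any other network, some internal node has in-degree or out-degree at least $2$. Reversing all edges, exchanging $s$ and $d$, and replacing $x$ by $1-x$ preserves the model and its long-run throughput. We may therefore assume that some internal node has out-degree at least $2$.

Some simple path $P$ from $s$ to $d$ then contains an internal node $i$ of out-degree at least $2$. Indeed, every edge out of $s$ begins such a path. If all internal nodes on these paths had out-degree $1$, the paths would contain every node reachable from $s$, a contradiction.

Leave $i$ by an edge outside $P$, and follow a simple path toward $d$ until it first meets $P$, at a node $j\ne s$. Call this detour the *ear*. Give rate zero to all edges outside $P$ and the ear. There are three cases.

**Case 1: $j$ comes after $i$ on $P$.** There are two branches from $i$ to $j$. Since there are no parallel edges, one of them begins with an edge $(i,k)$ where $k\ne j$. Let $e_0$ be the edge of $P$ entering $i$, let $e_1$ be the first edge of the other branch, and let $e_2$ be the active edge leaving $k$.

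Define two routes, both with level $1-\varepsilon$ at the internal nodes before $i$.

- The route $r$ through $e_1$ has level $1/2$ at $i$ and level $\varepsilon$ at later internal nodes.
- The route $r'$ through $k$ has level $\varepsilon$ at $i$, level $1-\varepsilon$ at $k$, and level $\varepsilon$ at later internal nodes.

Let $\lambda=\lambda^r+\lambda^{r'}$. Then $\Phi(\lambda)\ge2$ by (1) and (2). As $\varepsilon\to0$, we have $(\lambda_{e_0},\lambda_{e_1},\lambda_{e_2})\to(3,2,1)$.

A steady state satisfies $R\le\lambda_{e_0}(1-x_i)$ and $R\le\lambda_{e_1}x_i+\lambda_{e_2}$. Eliminating $x_i$ gives

$$R(\lambda)\le\frac{\lambda_{e_0}(\lambda_{e_1}+\lambda_{e_2})}{\lambda_{e_0}+\lambda_{e_1}}\longrightarrow\frac95<2 .$$

So there is gain for small $\varepsilon$.

**Case 2: $j$ comes before $i$ on $P$.** Let $r$ be the route along $P$ with all internal levels equal to $1/2$, so that $\lambda^r\le4$. Obtain $\lambda$ from $\lambda^r$ by giving every edge of the ear the rate $L$. Then $\Phi(\lambda)\ge\widehat R(\lambda)\ge1$.

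In a steady state the ear carries a common flux $F$, and the part of $P$ from $j$ to $i$ carries $R+F$. Hence $F\le4$. The edges of $P$ entering $j$ and leaving $i$ carry $R$, so $R\le4(1-x_j)$ and $R\le4x_i$.

Put $\eta=\min(R/4,1/2)$. Consider the first edge of the ear whose head has level at most $1-\eta$; one exists because $x_j\le1-\eta$. Its tail is either $i$ or a node of level above $1-\eta$, so the tail has level at least $\eta$. Thus $L\eta^2\le F\le4$. It follows that $R(\lambda)\to0$ as $L\to\infty$, so there is gain.

**Case 3: $j=i$.** Let $k\ne i$ be the first node of the ear after $i$, and let $\varepsilon$ be small. Hold the internal nodes of $P$ before $i$ at level $1-\varepsilon$, those after $i$ at level $\varepsilon$, and the remaining nodes of the ear other than $k$ at level $1/2$. Cycle the pair $(x_i,x_k)$ through the states

$$A_1=\big(\varepsilon,1-\tfrac32\varepsilon\big),\quad A_2=\big(\varepsilon,1-\tfrac12\varepsilon\big),\quad A_3=\big(1-\varepsilon,\tfrac32\varepsilon\big),\quad A_4=\big(1-\varepsilon,\tfrac12\varepsilon\big)$$

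using four moves.

1. $A_1\to A_2$: move $\varepsilon$ from $s$ through $i$ to $k$.
2. $A_2\to A_3$: move $1-2\varepsilon$ from $k$ along the ear to $i$.
3. $A_3\to A_4$: move $\varepsilon$ from $k$ along the ear and through $i$ to $d$.
4. $A_4\to A_1$: move $1-2\varepsilon$ from $i$ to $k$.

With period $1$, this control has throughput $\varepsilon$. Let $\lambda$ be its mean. The edges $e_0$ and $e_1$ of $P$ that enter and leave $i$ are used only when their rate laws are at least $(1-\varepsilon)^2$. So $\lambda_{e_0},\lambda_{e_1}\le\varepsilon/(1-\varepsilon)^2$. In a steady state both edges carry $R(\lambda)$, and therefore

$$R(\lambda)\le\frac{\varepsilon}{(1-\varepsilon)^2}\min(1-x_i,\,x_i)\le\frac{\varepsilon}{2(1-\varepsilon)^2}<\varepsilon .$$

Again there is gain. ∎

### 5.2. Proof of Theorem 3(b)

The lower bound is (1). For the upper bound, let $F$ be the value of a maximum flow from $s$ to $d$ with edge capacities $\lambda$. Since $0\le\varphi_e\le1$, the throughput of a periodic control with mean $\lambda$ is at most the capacity of any cut. The max-flow min-cut theorem gives $\Phi(\lambda)\le F$.

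Decompose a maximum flow into simple paths $P$ with weights $F_P$, discarding cycles. Let $r(P)$ be the route along $P$ with all internal levels equal to $1/2$. Then $\sum_P(F_P/4)\lambda^{r(P)}\le\lambda$. Monotonicity of $\widehat R$ and (2) give $\widehat R(\lambda)\ge F/4$.

For sharpness, take a chain with $n$ sites. Attach to each site $i$ a new node $i'$, with edges $i\to i'$ and $i'\to i$. Start every pair $(x_i,x_{i'})$ in state $A_1$, and move $\varepsilon$ from $s$ through $1$ to $1'$. Then, for $i=1,\dots,n$ in turn, do the following.

1. Take pair $i$ from $A_2$ to $A_3$.
2. Move $\varepsilon$ from $i'$ through $i$ and $i+1$ to $(i+1)'$, or through $n$ to $d$ if $i=n$.
3. Take pair $i$ from $A_4$ to $A_1$.

This restores the state and delivers $\varepsilon$. With period $1$, every edge of the chain has mean rate at most $\ell=\varepsilon/(1-\varepsilon)^2$.

In any steady state, the two fluxes between $i$ and $i'$ cancel. So $R$ equals the throughput of the underlying chain, which is concave, and $\widehat R=R$. On each edge of the chain,

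$$2\sqrt{R/\ell}\le2\sqrt{x_i(1-x_{i+1})}\le1+x_i-x_{i+1}.$$

Summing over the $n+1$ edges gives $R\le\frac{\ell}{4}\big(\frac{n+2}{n+1}\big)^2$. Therefore

$$\frac{\Phi(\lambda)}{\widehat R(\lambda)}\ge4(1-\varepsilon)^2\Big(\frac{n+1}{n+2}\Big)^2,$$

which can be made arbitrarily close to $4$. ∎

### 5.3. Proof of Theorem 4

For $a,b\ge0$, the inequality of arithmetic and geometric means gives $(2a)(2b)(3-2a-2b)\le1$. This cubic inequality is also used by Massas and Margaliot (2026). Taking $a=x_i$ and $b=1-x_{i+1}$ gives $u_i\ge v_i(4-8x_i+8x_{i+1})$. Summing around the ring,

$$\sum_iu_i\ge4\sum_iv_i+8\sum_ix_i\dot x_i .$$

The last sum averages to zero over a period, and all edges carry the same average current. That current is therefore at most $1/4$.

For the lower bound, constant rates suffice when $\rho=1/2$. By the reversal symmetry we may assume $\rho<1/2$. Put $m=\lfloor\rho n\rfloor$. Give $m$ consecutive sites the level $1/2$, and give all other sites the level

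$$\delta=\frac{\rho n-m/2}{n-m}\longrightarrow\frac{\rho}{2(1-\rho)}\in(0,1/2).$$

This state has density $\rho$. Let $b=1/2-\delta$, and move the mass $b$ from the rear site of the plateau to the first site ahead of the plateau. This shifts the state by one site. The move uses $m$ edges, with rate law at least $\delta/2$ on the first and at least $1/4$ on the others.

After $n$ such moves the state is restored. Each edge has carried the mass $mb$. All edges have used the same integrated rate, which is at most $b\,(2/\delta+4(m-1))$. Choose the period equal to this integrated rate, so that every mean rate is $1$. The average current is then at least

$$\frac{m}{2/\delta+4(m-1)}=\frac14-O(1/n).\qquad∎$$

## 6. Conclusion

In a monotone transport network without pumps, no time-dependent control outperforms slow switching between steady states. The gain of entrainment can thus be read off from the steady-state throughput. This settles the question of Massas and Margaliot (2026) for all chains, all acyclic irreversible networks and all thermodynamically consistent networks in our model. With RFM kinetics we also determined exactly which graphs have no gain.

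Three problems remain open. First, pump-freeness is sufficient for $\Phi=\widehat R$, but we have not characterized all networks with this property. When pumps are present, we have no formula for $\Phi$.

Second, each transfer in our model has one substrate and one product, and its rate law depends only on those two levels. Shared cofactors, allosteric regulation and extended particles lie outside the model. It would be interesting to know which of these features preserve the envelope formula.

Third, our upper bounds hold under any additional constraint on the control, but our constructions may need large amplitudes. The optimal throughput under a bound on the instantaneous rates is not determined here.

## 7. Technical Appendix

### 7.1. Proof of Lemma 1

For internal $i$, let $z_i=x_i-x_i'$. Let $z_d=N-N'$, and let $z_s$ be the corresponding difference of the cumulative net inflows to $s$. At every node, $\dot z_i$ is the difference of the net inflows in the two systems. Hence, almost everywhere,

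$$\frac{d}{dt}\sum_i|z_i|=\sum_{e=(i,j)}(v_e-v_e')(\operatorname{sgn}z_j-\operatorname{sgn}z_i).$$

Write

$$v_e-v_e'=u_e\big(\varphi_e(x)-\varphi_e(x')\big)+(u_e-u_e')\varphi_e(x').$$

If $\operatorname{sgn}z_j>\operatorname{sgn}z_i$, then $z_j\ge0\ge z_i$, and (A1) gives $\varphi_e(x)\le\varphi_e(x')$. This remains true when an endpoint is $s$ or $d$, since those levels agree in the two systems. The case $\operatorname{sgn}z_j<\operatorname{sgn}z_i$ is symmetric.

The first terms therefore contribute at most zero, and the second terms contribute at most $2K\|u-u'\|_1$. Since $\sum_i|z_i(0)|\le C$, integration proves the lemma. ∎

### 7.2. Proof of Lemma 2

Under condition 1, every step follows the direction of its edge, so no walk returns to its starting node.

Under condition 2, a step between internal nodes never increases the value of $\mu$. A walk from $(i,x)$ to $(i,y)$ therefore has $\mu_i(y)\le\mu_i(x)$, and so $y\le x$.

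Under condition 3, we induct on the length of a walk from $(i,x)$ to $(i,y)$. The empty walk has $y=x$. A nonempty closed walk in a forest contains two consecutive steps $(j,a)\to(k,z)\to(j,b)$ along the same edge.

We claim that $b<a$. Otherwise (M) would give a step from $(j,b)$ to $(k,z)$ along this edge. Together with the step from $(k,z)$ to $(j,b)$, this would make the same value of the rate law both positive and negative.

Delete the two steps. If another step follows, start it from $(j,a)$, which (M) permits. If none follows, the shorter walk ends at the level $a>b=y$. In both cases we obtain a shorter closed walk from $(i,x)$ whose final level is at least $y$. The induction hypothesis gives $y\le x$. ∎

### 7.3. Proof of Lemma 5

Use the coordinate $a=\log f(x)$, which ranges over an open interval $I$, and define $\psi(a)=-\log h(x)$. Then $\psi$ is $C^2$, with $\psi'=\sigma$ and $\psi''=\sigma\tau$. For $a\in I^n$, put

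$$\Lambda_i(a)=\exp\big(\psi(a_{i+1})-a_i\big),\qquad i=0,\dots,n,$$

where $a_0$ stands for $\log f(1)$ and $\psi(a_{n+1})$ stands for $-\log h(0)$. Interior levels with coordinates $a$ form a steady state of throughput $\alpha$ exactly when $\lambda=\alpha\Lambda(a)$.

We first show that $(\alpha,a)\mapsto\alpha\Lambda(a)$ is a $C^2$ diffeomorphism from $(0,\infty)\times I^n$ onto the open orthant.

- It is onto. For $\lambda>0$, Lemma 4 gives $R(\lambda)>0$, so any steady state is interior.
- It is injective. The vector $\lambda$ determines $\alpha=R(\lambda)$, and then determines $a_n,a_{n-1},\dots,a_1$ in turn.
- Its derivative is nonsingular. In logarithmic coordinates, a kernel vector $(\beta,\delta)$ satisfies $\delta_i=\beta+\sigma_{i+1}\delta_{i+1}$ for $i=0,\dots,n$, with $\delta_0=\delta_{n+1}=0$. Solving backward shows that $\delta_0$ is a positive multiple of $\beta$. So $\beta=0$, and then $\delta=0$.

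It follows that $R$ is $C^2$ on the open orthant.

Let $\pi_i=\Lambda_i(a)\,\partial_iR(\Lambda(a))$. Euler's identity gives $\sum_i\pi_i=1$. Differentiating $R(\Lambda(a))=1$ with respect to $a_k$ gives $\pi_k=\sigma_k\pi_{k-1}$. Hence $\pi_k=\pi_0m_k$ with $\pi_0>0$.

Differentiating $R(\Lambda(a))=1$ twice in a direction $\delta\in\mathbb R^n$, again with $\delta_0=\delta_{n+1}=0$, gives

$$-\nabla^2R\big[\Lambda'\delta,\Lambda'\delta\big]=\sum_{i=0}^n\pi_i(\sigma_{i+1}\delta_{i+1}-\delta_i)^2+\sum_{k=1}^n\pi_{k-1}\sigma_k\tau_k\delta_k^2=\pi_0\,Q_x(\delta).$$

By homogeneity, $\nabla^2R$ annihilates $\Lambda(a)$, and its value at $\alpha\Lambda(a)$ is $\alpha^{-1}$ times its value at $\Lambda(a)$. The vector $\Lambda(a)$ and the vectors $\Lambda'(a)\delta$ span $\mathbb R^{n+1}$. Hence $\nabla^2R$ is negative semidefinite throughout the open orthant if and only if every $Q_x$ is positive semidefinite. ∎
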